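# From continuous- to discrete-time ergodic theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reverse the multiplicative method of Bergelson, Leibman and Moreira. For any actions of nilpotent Lie groups, the discrete polynomial multiple ergodic averages with step $t$ are almost everywhere asymptotic to the continuous ones, for all $t$ outside a set of Hausdorff dimension less than 1. We deduce pointwise theorems in discrete time that allow linear relations among the polynomials.

## 0. Introduction

The purpose of this paper is to recover discrete-time ergodic theorems from continuous-time ones. The question behind it is the Furstenberg–Bergelson–Leibman conjecture ([BL]), which asserts that the averages

$$\frac1N\sum_{n=1}^N f_1(g_1(n)\omega)\cdots f_k(g_k(n)\omega)\tag{0.1}$$

converge for a.e. $\omega$ whenever the $f_i$ are bounded and the $g_i$ are polynomial sequences in a nilpotent group of measure preserving transformations.

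Convergence in norm is Walsh's theorem ([W]). Pointwise convergence is known

- for one function ([Bo1], and [S] for nilpotent groups);
- for two linear iterates of one transformation ([Bo2]);
- for commuting transformations and polynomials of distinct degrees ([KMT], [KMPWW]).

The recent preprint [O] treats the iterates $n,2n,\ldots,kn$ when the transformation is mixing or $k\le3$.

Continuous time is more tractable, since one can change variables in an integral (see [Au], [CDKR], [F], [HSX]). The multiplicative method of [BLM] connects the two settings in one direction: if the means of a bounded measurable function $F$ along $t,2t,3t,\ldots$ exist for a.e. $t$, then $F$ has a mean on $[0,\infty)$. To go back, one needs to know that

$$\delta_NF(t)=\frac1N\sum_{n=1}^NF(nt)-\frac1{Nt}\int_0^{Nt}F(x)\,dx$$

tends to 0. In general it does not, by Marstrand's counterexample to Khinchin's conjecture ([M]).

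Consider also the example $F(x)=f_1(T^{x^2}\omega)f_2(T^{2x^2}\omega)$. A direct second moment argument would require a rate of decay for the correlation of $F(nt)$ and $F(mt)$, and a general flow provides no rate. It turns out that no dynamical information is needed.

**Proposition 0.1.** (Converse multiplicative method) *If $F$ is bounded and its derivative grows at most polynomially, then $\delta_NF(t)\to0$ for all $t>0$ outside a set of Hausdorff dimension less than 1.*

The reason is that $\delta_N$ is essentially a convolution on the multiplicative group of positive reals. Its multiplier is the difference between a sum of $n^{i\tau}$ and the corresponding integral, and this is small even when $\tau$ is an arbitrary power of $N$. Studying dilates of a periodic function through Dirichlet series is an old idea ([Wi], [HLS]); here we apply it to functions with no periodicity.

Our main result is the following.

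**Theorem 0.2.** *Let $g_1,\ldots,g_k$ be polynomial maps from $\mathbb R$ to a nilpotent Lie group acting on a probability space. For all $t>0$ outside a set of Hausdorff dimension less than 1, and all bounded $f_1,\ldots,f_k$,*

$$\frac1N\sum_{n=1}^N\prod_{i=1}^kf_i(g_i(nt)\omega)-\frac1{Nt}\int_0^{Nt}\prod_{i=1}^kf_i(g_i(x)\omega)\,dx\longrightarrow0\quad\text{for a.e. }\omega.$$

In [BLM] the discrete and continuous limits were shown to agree for a.e. $t$, provided the discrete limits exist. Theorem 0.2 assumes no convergence at all.

We do not prove the Furstenberg–Bergelson–Leibman conjecture. Our exceptional sets depend on the system, and may contain any step prescribed in advance. Here is what we obtain in Section 3.

∘ In Section 3.1 we prove Theorem 0.2. For each action, the continuous-time form of the conjecture is thus *equivalent* to its discrete-time form for almost every step.

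∘ In Section 3.2 we prove, for almost every step, pointwise convergence along unions of polynomial progressions of distinct degrees, for flows that need not commute. This covers the iterates $nt,\,2nt,\,(nt)^2$ for every flow.

∘ In Section 3.3 we prove pointwise convergence, for every mixing transformation and any number of functions, along almost every family of polynomials of equal degree obtained from prescribed linear forms.

∘ In Section 3.4 we obtain a norm version of Theorem 0.2 along the primes and for some superpolynomial iterates.

Sections 3.2 and 3.3 use the linear theorems of [O]. The extension from smooth to bounded functions in Section 3.1 uses the maximal inequality of [S].

## 1. Zeta sums and a mean square estimate

Let $w$ be either the constant 1 or the von Mangoldt function $\Lambda$. For $M<M'\le2M$ with $M$ large, put

$$\Delta_w(\tau)=\sum_{M<n\le M'}w(n)n^{i\tau}-\int_M^{M'}x^{i\tau}dx.$$

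The following bounds are classical.

**Lemma 1.1.** *(i) For every $A\ge1$ there is $\eta\in(0,1/2]$ such that $\Delta_1(\tau)\ll_A M^{1-\eta}$ for $|\tau|\le M^A$.*

*(ii) For every $a\in[1,3/2)$ there is $b>0$ such that $\Delta_w(\tau)\ll_a M\exp(-(\log M)^b)$ for $|\tau|\le\exp((\log M)^a)$.*

**Proof.** (i) For $|\tau|\le M^{1/2}$, Euler summation gives $\Delta_1(\tau)\ll1+|\tau|$.

For larger $|\tau|$ the integral is $O(M^{1/2})$. Choose an integer $r\in[2,A+2]$ with $M^{-3/2}\le|\tau|M^{-r}\le M^{-1/2}$, and put $K=2^{r-1}$. On $[M,2M]$ the $r$-th derivative of $\tau\log x$ has size $\lambda\asymp|\tau|M^{-r}$. Van der Corput's estimate ([T], Theorems 5.9 and 5.13) bounds the sum by a constant times

$$M\lambda^{1/(2K-2)}+M^{1-2/K}\lambda^{-1/(2K-2)}\ll M^{1-1/(4K-4)}+M^{1-2/K+3/(4K-4)}.$$

Both exponents are less than 1, since $K\ge2$.

(ii) Let $Y=2\exp((\log M)^a)$. Choose $c>2/3$ with $ac<1$, and put $\gamma=(\log Y)^{-c}$. By the Vinogradov–Korobov estimates ([IK], Theorem 8.29), $\zeta$ has no zeros in the region $\operatorname{Re}s\ge1-\gamma$, $|\operatorname{Im}s|\le2Y$. Moreover, $\zeta$ and $\zeta'/\zeta$ are $O(\log^2Y)$ there, at distance at least $1/\log Y$ from the pole.

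Apply Perron's formula, truncated at height $Y$, to $\zeta(s-i\tau)$ or to $-\frac{\zeta'}{\zeta}(s-i\tau)$, and move the contour to $\operatorname{Re}s=1-\gamma$. The residue at $1+i\tau$ is $\int_M^{M'}x^{i\tau}dx$, and the remaining terms are $O(M^{1-\gamma}\log^3Y)$. Since $\gamma\log M\gg(\log M)^{1-ac}$, we are done. ∎

For a function $F$ put

$$E(t)=\sum_{M<n\le M'}w(n)F(nt)-\int_M^{M'}F(xt)\,dx.\tag{1.1}$$

**Lemma 1.2.** *If $|F|\le1$ and $F$ is $L$-Lipschitz on $[0,8M]$, where $L\ge1$, then*

$$\int_1^2|E(t)|^2dt\ll1+\sup_{|\tau|\le LM^2}|\Delta_w(\tau)|^2.$$

**Proof.** Let $\chi$ be the continuous piecewise linear function that equals 1 on $[M,4M]$ and vanishes outside $[M/2,8M]$. Put $\phi(v)=\chi(e^v)F(e^v)$. The support of $\phi$ has bounded length, so $\|\phi\|_2\ll1$ and $\|\phi'\|_2\ll LM$. Define

$$\psi(s)=\sum_{M<n\le M'}w(n)\phi(s+\log n)-\int_M^{M'}\phi(s+\log x)\,dx.$$

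Then $\psi(s)=E(e^s)$ for $0\le s\le\log2$, and $\hat\psi(\tau)=\hat\phi(\tau)\Delta_w(\tau)$. Use Plancherel's theorem, and the trivial bound $\Delta_w\ll M$ for $|\tau|>LM^2$. This gives

$$\|\psi\|_2^2\ll\|\phi\|_2^2\sup_{|\tau|\le LM^2}|\Delta_w(\tau)|^2+\frac{M^2\|\phi'\|_2^2}{(LM^2)^2},$$

and the last term is $O(1)$. ∎

## 2. The converse multiplicative method

For $F\colon[0,\infty)\to\mathbb C$, let $L_F(y)$ be the Lipschitz constant of $F$ on $[0,y]$. The hypotheses below are preserved when $F(x)$ is replaced by $cF(2^jx)$, after a slight increase of $a$ in Theorem 2.2. So in the proofs we assume that $|F|\le1$ and $t\in[1,2]$.

### 2.1. Polynomial growth

**Theorem 2.1.** *For every $D\ge0$ there is $\kappa>0$ with the following property. If $F$ is bounded and $L_F(y)=O(y^D)$ as $y\to\infty$, then $\delta_NF(t)=O_{F,t}(N^{-\kappa})$ for all $t$ outside a set of Hausdorff dimension at most $1-\kappa$.*

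**Proof.** Take $\eta$ from Lemma 1.1(i) with $A=D+3$, and put $\beta=\eta/3$. Let $M$ be a large power of 2 and $J=\lceil M^\beta\rceil$. For $l=1,\ldots,J$, let $E_l$ be the function (1.1) with $w=1$ and $M'=M(1+l/J)$. By Lemmas 1.1 and 1.2,

$$\int_1^2|E_l|^2\ll M^{2-2\eta}.$$

Each $E_l$ is $O(M^{D+2})$-Lipschitz on $[1,2]$. We can therefore cut $[1,2]$ into intervals of length $h\asymp M^{-D-1-\beta}$ on which every $E_l$ oscillates by at most $M^{1-\beta}/2$.

Call such an interval *bad* if $|E_l|>M^{1-\beta}$ at some point of it, for some $l$. Then $|E_l|>M^{1-\beta}/2$ on the whole interval. By Chebyshev's inequality, the number of bad intervals is

$$\ll JM^{2\beta-2\eta}/h\ll M^{-\eta}/h.$$

Put $\kappa=\min\{\beta,\eta/(D+2)\}$. The sum of $M^{-\eta}h^{-\kappa}$ over all powers $M$ of 2 converges. Hence the set of $t$ that lie in a bad interval for infinitely many $M$ has dimension at most $1-\kappa$.

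Take any other $t$. Changing $M'$ by at most $M/J$ changes (1.1) by $O(M^{1-\beta})$. So $E(t)=O(M^{1-\beta})$ for all large $M$ and all $M'\in(M,2M]$. Summing over dyadic blocks gives $N\delta_NF(t)=O(N^{1-\beta})$. ∎

### 2.2. Primes and faster growth

**Theorem 2.2.** *Let $F$ be bounded, with $L_F(y)=O(\exp((\log y)^a))$ for some $a<3/2$. Then for a.e. $t$ we have $\delta_NF(t)\to0$ and*

$$\frac1{\pi(N)}\sum_{p\le N}F(pt)-\frac1{Nt}\int_0^{Nt}F(x)\,dx\longrightarrow0,$$

*where $p$ runs over the primes.*

**Proof.** Fix a rational $\rho\in(1,2]$, and let $E_j$ be (1.1) with $M=\rho^j$ and $M'=\rho^{j+1}$. By Lemmas 1.1(ii) and 1.2, $\sum_j\rho^{-2j}\int_1^2|E_j|^2<\infty$. So for a.e. $t$ we have $E_j(t)=o(\rho^j)$, and hence

$$\sum_{n\le\rho^j}w(n)F(nt)-\int_0^{\rho^j}F(xt)\,dx=o(\rho^j).$$

Replacing $\rho^j$ by any $N\in[\rho^j,\rho^{j+1}]$ adds an error $O((\rho-1)N)+o(N)$; for $w=\Lambda$ this uses the prime number theorem. Now let $\rho\to1$. Finally, for bounded sequences the $\Lambda$-weighted average differs from the average over the primes by $o(1)$. ∎

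### 2.3. Some growth condition is necessary

**Proposition 2.3.** *There is a bounded $F$ with $L_F(y)\le e^{O(y^2)}$ such that $\delta_NF(t)\not\to0$ for every $t>0$.*

**Proof.** Let $N_j$ increase very fast. By Dirichlet's theorem on simultaneous approximation, there is $\tau_j\in[N_j,N_j10^{N_j}]$ with $\operatorname{Re}n^{i\tau_j}\ge\cos(\pi/5)$ for all $n\le N_j$.

Let $\chi_j$ be continuous and piecewise linear, equal to 1 on $[N_j^{1/2},N_j^2]$ and to 0 outside $[N_j^{1/2}/2,\,2N_j^2]$. Put $F(x)=\sum_j\chi_j(x)x^{i\tau_j}$; it has the stated Lipschitz bound.

Integration by parts gives $\int_0^b\chi_j(x)x^{i\tau_j}dx\ll\min(b,N_j^2)/\tau_j$, so $F$ has mean 0. But for every $t$,

$$\Big|\frac1{N_j}\sum_{n\le N_j}F(nt)\Big|\ge\cos(\pi/5)-o(1).\qquad∎$$

## 3. Applications

Below, $(X,\mu)$ is a standard probability space, and all actions are jointly Borel and measure preserving. We say that $W$ *has mean* $L$ if $\frac1b\int_0^bW\to L$.

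### 3.1. Polynomial averages for nilpotent groups

A *polynomial map* to a connected nilpotent Lie group is a map

$$g(x)=\exp(p_1(x)Z_1)\cdots\exp(p_l(x)Z_l),$$

where the $Z_j$ lie in the Lie algebra and the $p_j$ are real polynomials with $p_j(0)=0$. Constant terms can be absorbed into the functions.

We will need two maximal estimates. By [S], Theorem 1.1, suppose that $S_1,\ldots,S_m$ generate a nilpotent group and that the $P_j$ are integer polynomials vanishing at 0. Then the maximal operator of the averages along $S_1^{P_1(n)}\cdots S_m^{P_m(n)}$ is bounded on $L^2$. The bound depends only on $m$, the nilpotency class and the degrees. Splitting the $p_j$ into monomials puts $g(nt)$ in this form, so

$$\Big\|\sup_N\frac1N\sum_{n=1}^N|f|(g(nt)\,\cdot)\Big\|_2\le C\|f\|_2\tag{3.1}$$

with $C$ independent of $t$.

By [BLM], Section 3.4, the upper mean of a bounded real function is at most the integral over $t\in[0,1]$ of its upper means along $t\mathbb N$. Hence, for bounded $f$,

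$$\Big\|\limsup_{b\to\infty}\frac1b\int_0^b|f|(g(x)\,\cdot)\,dx\Big\|_2\le C\|f\|_2.\tag{3.2}$$

We prove Theorem 0.2 in a stronger form, in which the $k$ groups are unrelated.

**Theorem 3.1.** *For $i=1,\ldots,k$, let $G_i$ be a connected nilpotent Lie group acting on $X$, and let $g_i\colon\mathbb R\to G_i$ be a polynomial map. There are $\kappa>0$, depending only on the maps $g_i$, and a set $\mathcal E$ of dimension at most $1-\kappa$ with the following property. For every $t\notin\mathcal E$ and all $f_1,\ldots,f_k\in L^\infty(X)$, the functions $F_\omega(x)=\prod_if_i(g_i(x)\omega)$ satisfy $\delta_NF_\omega(t)\to0$ for a.e. $\omega$.*

**Proof.** Call $f$ *smooth* for $G_i$ if $f(\omega)=\int\varphi(h)\tilde f(h\omega)\,dh$, where $|\tilde f|\le1$ and $\varphi\in C_c^\infty(G_i)$ is a probability density. Such a function satisfies

$$|f(h\omega)-f(\omega)|\ll\operatorname{dist}(h,e)$$

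uniformly in $\omega$. Choose a countable family $\mathcal D_i$ of smooth functions that is $L^2$-dense in the unit ball of $L^\infty$.

The logarithmic derivative $g_i'(x)g_i(x)^{-1}$ is a polynomial in $x$. So there is $D$ such that $L_{F_\omega}(y)=O(y^D)$ for all $\omega$ and all $f_i\in\mathcal D_i$. Take $\kappa$ from Theorem 2.1.

Fix such a tuple $(f_i)$. Let $B$ be the Borel set of pairs $(t,\omega)$ with $\delta_NF_\omega(t)\not\to0$, and let

$$\mathcal E'=\{t:\mu\{\omega:(t,\omega)\in B\}>0\}.$$

Suppose that $\dim\mathcal E'>1-\kappa$. By Frostman's lemma, $\mathcal E'$ carries a probability measure $m$ that vanishes on all sets of dimension at most $1-\kappa$. By Theorem 2.1, every $\omega$-section of $B$ is $m$-null, so $(m\times\mu)(B)=0$. This contradicts the definition of $\mathcal E'$. Let $\mathcal E$ be the union of the sets $\mathcal E'$ over our countably many tuples.

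Now let $t\notin\mathcal E$ and $|f_i|\le1$. For any $f_i'\in\mathcal D_i$, expand the difference of the two products as a telescoping sum and apply (3.1) and (3.2). We get

$$\Big\|\limsup_{N\to\infty}|\delta_NF_\omega(t)|\Big\|_{L^2(\omega)}\le2C\sum_i\|f_i-f_i'\|_2,$$

and the right side can be made arbitrarily small. ∎

**Corollary 3.2.** *In this setting the following are equivalent.*

*(i) The averages $\frac1b\int_0^bF_\omega(x)\,dx$ converge a.e. for all bounded $f_i$.*

*(ii) The averages (0.1) along $g_i(nt)$ converge a.e. for all bounded $f_i$, for a set of $t$ of positive measure.*

*(iii) The same holds for all $t$ outside a set of dimension less than 1.*

**Proof.** For $t\notin\mathcal E$, convergence of the discrete averages is equivalent to (i). ∎

### 3.2. Unions of polynomial progressions

We use the following results of [O] (Theorem 1.1 and Section 2.3). For an invertible $T$, the averages $\frac1N\sum_n\prod_{i=1}^rf_i(T^{in}\omega)$ converge a.e. if $r\le3$. If $T$ is mixing, they converge a.e. for every $r$, and the limit is $\prod_i\int f_i\,d\mu$.

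We also need a standard change of variables.

**Lemma 3.3.** *If $W$ is bounded and measurable with mean $L$, and $q$ is a nonconstant polynomial with positive leading coefficient, then $W\circ q$ has mean $L$.*

**Proof.** Substitute $u=q(x)$. For large $u_0$, the weight $(q^{-1})'$ is positive and nonincreasing on $[u_0,\infty)$, and its integral diverges. Its normalized restriction to $[u_0,U]$ is therefore a mixture of uniform distributions on intervals $[u_0,v]$. For each $V$, the intervals with $v\le V$ have total weight tending to 0 as $U\to\infty$. ∎

**Theorem 3.4.** *Let $T_1,\ldots,T_m$ be flows on $X$, not necessarily commuting. Let $q_1,\ldots,q_m$ be real polynomials of distinct positive degrees, with positive leading coefficients and $q_j(0)=0$. For each $j$, assume that $T_j$ is mixing or $r_j\le3$. Then for all $t$ outside a set of dimension less than 1, and all bounded $f_{j,i}$,*

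$$\frac1N\sum_{n=1}^N\prod_{j=1}^m\prod_{i=1}^{r_j}f_{j,i}\big(T_j^{\,iq_j(nt)}\omega\big)\longrightarrow\prod_{j=1}^mL_j(\omega)\quad\text{a.e.},$$

*where $L_j(\omega)$ is the mean of $W_j(u)=\prod_if_{j,i}(T_j^{iu}\omega)$.*

**Proof.** By Theorem 3.1 it suffices to treat the continuous averages. By (3.2) we may assume that the functions are smooth along their flows.

Fix $j$ and drop it from the notation. For each $s\in[0,1]$, the sequence $W(s+n)$ has a mean for a.e. $\omega$, by [O]. Integrating in $s$ (the additive method of [BLM]) shows that $W$ has a mean $L$ for a.e. $\omega$.

Put $W_R(u)=\frac1R\int_u^{u+R}W$. Then $|W_R|^2$ is an average of functions of the same form as $W$. So $|W_R-L|^2$ has a mean $V_R(\omega)$ for a.e. $\omega$. By the uniform norm convergence theorem of [BLM], Section 7.3,

$$\int V_R\,d\mu\le\sup_u\|W_R(u)-L\|_2^2\longrightarrow0.$$

Hence, by Fatou's lemma, $\liminf_RV_R(\omega)=0$ a.e., where $R$ runs over the integers.

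We now fix a typical $\omega$ and induct on $m$, using a change of variables like the one in [F]. Let $q_m$ have the largest degree, and put $B(x)=\prod_{j<m}W_j(q_j(x))$. Since $B'=o(q_m')$, the function $\beta=B\circ q_m^{-1}$, defined for large $u$, has derivative tending to 0. So $\beta\,(W_m-W_{m,R})$ has mean 0 for each $R$.

Consequently, the upper limit of the modulus of the averages of $\beta\,(W_m-L_m)$ is $O(V_R^{1/2})$ for every $R$, and so it is 0. By Lemma 3.3, $B(x)\big(W_m(q_m(x))-L_m\big)$ has mean 0. The induction hypothesis, applied to $B$, finishes the proof. ∎

### 3.3. Polynomials of equal degree with prescribed linear relations

Let $\mathcal P$ be the space of $m$-tuples of real polynomials of degree at most $d$ that vanish at 0. For $y\in\mathbb R^m$, let $[y]$ be the vector of integer parts of its coordinates.

**Theorem 3.5.** *Let $T$ be an invertible mixing transformation, let $d\ge2$, and let $\ell_1,\ldots,\ell_k$ be distinct nonzero linear forms on $\mathbb R^m$ with nonnegative integer coefficients. Then for Lebesgue-a.e. $q\in\mathcal P$ and all bounded $f_i$,*

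$$\frac1N\sum_{n=1}^N\prod_{i=1}^kf_i\big(T^{\ell_i([q(n)])}\omega\big)\longrightarrow\prod_{i=1}^k\int f_i\,d\mu\quad\text{a.e.}$$

**Proof.** We may assume that $X$ is compact metric and $T$ is a homeomorphism. We have $\ell_i([q(n)])=[\ell_i(q(n))]+O(1)$. By Bourgain's $L^2$ maximal inequality along integer parts of real polynomials ([Bo1]), it suffices to treat continuous $f_i$.

By Fubini's theorem, it is then enough to prove the following for a.e. $\omega$: for a.e. $q$, every limit point $\lambda$ of the empirical measures of $(T^{\ell_i([q(n)])}\omega)_{i=1}^k$ equals $\mu^k$.

*Step 1: $\lambda$ is invariant under $T^{\ell_1(v)}\times\cdots\times T^{\ell_k(v)}$ for every $v\in\mathbb Z^m$.*

Given $H\in C(X^k)$, put $\Phi(y)=H\big((T^{\ell_i([y])}\omega)_i\big)$ and $\Psi(y)=\Phi(y+v)-\Phi(y)$. Let $\rho\ge0$ be a smooth compactly supported function on $\mathcal P$. For $n'<n$, consider

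$$r(x)=v\,\frac{x(x-n')}{n(n-n')}\in\mathcal P.$$

It satisfies $r(n)=v$ and $r(n')=0$, and its coefficients are $O(1/(n-n'))$. Hence

$$\int\Psi(q(n))\overline{\Psi(q(n'))}\rho(q)\,dq=\int\Phi(q(n))\overline{\Psi(q(n'))}\big(\rho(q-r)-\rho(q)\big)\,dq\ll\frac1{n-n'}.$$

So $\frac1N\sum_{n\le N}\Psi(q(n))$ has mean square $O(\log N/N)$ with respect to $\rho$. It therefore tends to 0 for a.e. $q$ along the squares $N=j^2$, and then along all $N$. Apply this to all $v$ and to a countable dense set of $H$.

*Step 2: if $I$ indexes a maximal set of proportional forms, then the $I$-marginal of $\lambda$ is $\mu^I$.*

For $i\in I$, write $\ell_i=c_i\ell$, where $\ell$ is primitive and the $c_i$ are distinct positive integers. Take the $f_i$ from a countable dense subset of $C(X)$, and put

$$W(u)=\prod_{i\in I}f_i(T^{c_iu}\omega),\qquad L=\prod_{i\in I}\int f_i\,d\mu,\qquad W_R(u)=\frac1R\sum_{s=1}^RW(u+s).$$

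Apply [O] to $T$ and $T^{-1}$. For a.e. $\omega$, the sequence $|W_R-L|^2$ has, in both directions, the mean

$$V_R=\frac1{R^2}\sum_{s,s'=1}^R\prod_{i\in I}\langle T^{c_is}f_i,T^{c_is'}f_i\rangle-|L|^2.$$

By mixing, $V_R\to0$.

Let $U_R$ be the piecewise linear interpolation of $|W_R-L|$. It is $O(1/R)$-Lipschitz, so

$$|W_R(\ell([y]))-L|\le U_R(\ell(y))+O(1/R).$$

Suppose that $\ell\circ q$ is nonconstant. By the proof of Lemma 3.3, the upper mean of $x\mapsto U_R(\ell(q(x)))$ is at most $V_R^{1/2}$. By Theorem 2.1, the same bound holds for its upper mean along $t\mathbb N$, for a.e. $t$.

The maps $q\mapsto q(t\,\cdot)$ are linear automorphisms of $\mathcal P$. So, by Fubini's theorem, for a.e. $q$,

$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N|W_R(\ell([q(n)]))-L|\le V_R^{1/2}+O(1/R).$$

Use Step 1 with a vector $v$ such that $\ell(v)=1$. It shows that $W$ and $W_R$ have asymptotically the same averages along $\ell([q(n)])$. Letting $R\to\infty$ proves the claim.

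*Step 3: $\lambda=\mu^k$.*

We show, by induction on the number of classes, that the $J$-marginal of $\lambda$ is $\mu^J$ whenever $J$ is a union of proportionality classes. Take a class $I\subset J$. Choose $v\in\mathbb Z^m$ that is annihilated by the forms in $I$ and by no other form.

The corresponding transformation preserves $\lambda$ and acts trivially on the $I$-coordinates. On the coordinates in $J\setminus I$ the law is a product by induction, and the transformation is ergodic because $T$ is mixing. Hence the two groups of coordinates are independent, and Step 2 completes the induction. ∎

### 3.4. Primes and superpolynomial iterates

For norm convergence no maximal inequality is needed, and the groups may be arbitrary.

**Theorem 3.6.** *Let $G_1,\ldots,G_k$ be Lie groups acting on $X$. Let $g_i\colon[0,\infty)\to G_i$ be $C^1$ curves with $\|g_i'(x)g_i(x)^{-1}\|=O(\exp((\log x)^a))$ for some $a<3/2$. Then for a.e. $t$ and all bounded $f_i$, with $F_\omega$ as in Theorem 3.1, the averages*

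$$\frac1N\sum_{n\le N}F_\omega(nt),\qquad\frac1{\pi(N)}\sum_{p\le N}F_\omega(pt),\qquad\frac1{Nt}\int_0^{Nt}F_\omega(x)\,dx$$

*differ by $o(1)$ in $L^2(X)$.*

**Proof.** For smooth $f_i$ from countable dense families, Theorem 2.2 and Fubini's theorem show that, for a.e. $t$, the differences tend to 0 a.e. They then tend to 0 in norm by bounded convergence. On the unit ball of $L^\infty$, each of the three averages is 1-Lipschitz in each $f_i$ with respect to the $L^2$ norm. The general case follows by approximation. ∎
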